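\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sing}{\operatorname{Sing}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Inner metrics under pull-back]{Inner Metrics under Pull-back and Lipschitz Normal Embeddings of Determinantal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inner metric of a normal complex singularity commutes, up to bilipschitz equivalence, with pull-back by any map transverse to the limits of its tangent spaces. In particular such pull-backs preserve Lipschitz normal embedding, in every dimension and codimension. No transversality to the singular strata is required. The complex analytic sets with this property are exactly those that are locally irreducible and smooth in codimension one. As an application, general, symmetric and skew-symmetric determinantal singularities are Lipschitz normally embedded under a rank condition on the linear part of the matrix. This covers the theta divisor and all the varieties $W_d$ of every smooth projective curve.
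\end{abstract}
\maketitle

\section{Introduction}

An analytic subset $X$ of a Euclidean space carries the \emph{outer metric} $\norm{x-y}$ and the \emph{inner metric} $d^X_{in}(x,y)$, the infimum of the lengths of the paths in $X$ from $x$ to $y$. When the two are bilipschitz equivalent, $X$ is called \emph{Lipschitz normally embedded}, or LNE. The notion is due to Birbrair and Mostowski \cite{BM}.

For normal complex surfaces there is a criterion of Neumann, Pedersen and Pichon \cite{NPPa}, who also showed that the LNE rational surface singularities are the minimal ones \cite{NPPb}. Much less is known in higher dimension, see the survey \cite{FP}. The basic examples there come from matrices. Katz, Katz, Kerner and Liokumovich \cite{KKKL} treated the determinant hypersurface. Kerner, Pedersen and Ruas \cite{KPR} treated the varieties $\overline{X}_r$ of general, symmetric or skew-symmetric matrices of rank at most $r$.

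A determinantal singularity is a pull-back $F^{-1}(\overline{X}_r)$, and \cite{KPR} ends with the problem of passing from the model to its pull-backs. That paper does this for linear $F$ transverse to all rank strata away from the origin, by means of the Lipschitz isotopy lemma. Away from the origin, such a pull-back has the same transversal singularities as the model. Many natural determinantal varieties, such as theta divisors of special curves, are not of this kind.

In this article we compute the inner metric of a pull-back without assuming any transversality to the singular strata. Let $(X,0)$ be an arbitrary normal complex germ, and let $F$ be an analytic map germ that is \emph{non-characteristic}, that is, transverse to the limits of tangent spaces of the smooth part of $X$. We prove in Theorem \ref{main} that on $Y=F^{-1}(X)$
\begin{equation}\label{formula}
d^Y_{in}(x,y)\asymp \norm{x-y}+d^X_{in}\big(F(x),F(y)\big),
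\end{equation}
where $\asymp$ means equality up to bounded factors. So $Y$ is LNE whenever $X$ is, although $Y$ may be reducible and may have singularities that occur nowhere on $X$. Theorem \ref{converse} determines exactly the complex analytic sets $X$ for which \eqref{formula} always holds.

For $X=\overline{X}_r$ the hypothesis is a condition of linear algebra on $dF_0$, and the higher order terms of $F$ are arbitrary (Theorem \ref{linearpart}). It holds for the theta divisor of every Jacobian, and for the discriminant of every base point free linear system of quadrics. A version for initial forms of any degree (Theorem \ref{initial}) contains the complex case of the result of \cite{KPR} on linear $F$. These conditions are sufficient; we do not classify all LNE determinantal singularities. We do show that the hypotheses suggested at the end of \cite{KPR} are not sufficient.

Besides \cite{KPR}, the closest earlier results concern special kinds of sections. Mendes and Sampaio \cite{MS} characterized LNE germs through their intersections with small spheres, and Denkowski and Tib\u{a}r \cite{DT} used linear sections to detect germs that are not LNE. Our proof is a quantitative Lefschetz theorem for connected components. It uses stratified Morse theory as in the Lefschetz theorems of Goresky and MacPherson \cite{GM}, together with the device, familiar from Struwe \cite{St}, of differentiating a mountain pass level with respect to a parameter.

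Section \ref{prelim} fixes the definitions and recalls the tools. Section \ref{controlled} contains the main estimate. In Section \ref{pullbacks} we prove \eqref{formula} and its converse, and apply the estimate to hyperplane sections. Section \ref{determinantal} treats determinantal singularities.

\section{Preliminaries on inner metrics and stratifications}\label{prelim}

Throughout, $\K$ is $\R$ or $\C$, analytic sets are reduced, and preimages are taken as sets. We write $B(x,\rho)$ for a closed ball and $X_{reg}$ for the smooth part of $X$. A \emph{continuum} is a compact connected set. \emph{Definable} means globally subanalytic; see \cite{DM} for the basic properties of definable sets.

\subsection{Lengths and diameters}
Statements about the inner metric of a germ refer to points close to the base point in a fixed representative. Thus $(X,0)$ is LNE if $d^X_{in}(x,y)\le C\norm{x-y}$ for $x,y\in X$ near $0$. This agrees with asking that $X$ meet a small ball in an LNE set, because paths can be pushed into the ball along the bilipschitz collar given by the Lipschitz isotopy lemma \cite{Pa}.

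The next lemma is a consequence of the decomposition of a definable family into uniformly LNE pieces.

\begin{Lemma}[{\cite{KP}, see also \cite[\S 3.1.4]{Va}}]\label{length}
For every definable family $(A_s)$ of compact subsets of $\R^n$ there is a constant $K$ such that any two points in the same connected component of $A_s$ are joined in $A_s$ by a path of length at most $K\operatorname{diam}A_s$.
\end{Lemma}

For an analytic germ $(X,0)$ the sets $X\cap B(0,\rho)$ are connected for small $\rho$. So there is a constant $K$ with
\begin{equation}\label{radial}
d^X_{in}(0,x)\le K\norm{x}\qquad\text{for $x\in X$ near $0$.}
\end{equation}

\subsection{Non-characteristic maps}
Let $X$ be a complex analytic subset of an open set of $\C^M$. A \emph{limit tangent space} of $X$ at $p$ is a limit of spaces $T_{p_i}X$ with $p_i\in X_{reg}$ and $p_i\to p$.

\begin{Definition}
A $\K$-analytic germ $F\colon(\K^N,x)\to(\C^M,p)$, $p\in X$, is \emph{non-characteristic} for $X$ at $x$ if $\im dF_x+T=\C^M$ for every limit tangent space $T$ of $X$ at $p$.
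\end{Definition}

The name is borrowed from microlocal geometry. By Whitney's condition (a), a map transverse to a Whitney stratification of $X$ is non-characteristic. The converse is false. For example, the inclusion of a general hyperplane through an isolated singular point is non-characteristic.

\begin{Definition}
The set $X$ \emph{satisfies} (N) if it is locally irreducible at every point and $\Sing X$ has codimension at least two in $X$.
\end{Definition}

Normal analytic sets satisfy (N).

\subsection{Stratified Morse theory}
Let $Z$ be a complex analytic set. We always give it a complex analytic Whitney stratification with connected strata, in which the components of $Z_{reg}$ are strata. The remaining strata are called \emph{singular}. We use the following facts from \cite[Part I, Chapters 1--3, and Part II, Chapters 2--3]{GM}; for the density in (M3) see also \cite{Pi}.

\begin{itemize}
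\item[(M1)] Let $p$ lie on a stratum $S$. A general complex covector $\xi$ vanishing on $T_pS$ is \emph{nondegenerate}: it vanishes on no limit at $p$ of tangent spaces of another stratum. View $\xi$ as an affine function with $\xi(p)=0$. Let $V$ be a normal slice, the intersection of $Z$ with an affine subspace through $p$ complementary to $T_pS$. For $0<\eta\ll\epsilon\ll1$, the function $\xi$ fibres the \emph{punctured tube}
\[
V\cap B(p,\epsilon)\cap\{0<|\xi|<\eta\}
\]
locally trivially over a punctured disc. The fibre $\mathcal L$ is the \emph{complex link} of $S$. The inclusion of a smaller such tube into a larger one is a homotopy equivalence.

\item[(M2)] Let $h$ be a smooth function with $Z\cap\{h\le b\}$ compact. If the restrictions of $h$ to the strata have no critical value in $[a,b]$, then $Z\cap\{h\le a\}\subset Z\cap\{h\le b\}$ is a homotopy equivalence.

\item[(M3)] On a compact set, a smooth function can be $C^1$-approximated by stratified Morse functions. When such a function passes a critical point on $S$, the sublevel set changes by the attachment of a pair
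\[
(D^\lambda\times D^\mu,\partial D^\lambda\times D^\mu)\times(J,J'),
\]
where $(J,J')$ has the homotopy type of $(\operatorname{cone}\mathcal L,\mathcal L)$.
\end{itemize}

\section{Controlled connectedness of fibres}\label{controlled}

\subsection{Connected components of sublevel sets}
We first show that under (N) the singular strata have no effect on the connected components of sublevel sets. The following lemma is classical, and we include its proof to show where (N) is used.

\begin{Lemma}\label{link}
If $Z$ satisfies \textup{(N)}, then the complex link of every singular stratum is non-empty and connected.
\end{Lemma}

\begin{proof}
Use the notation of (M1) and put $V^\circ=V\cap Z_{reg}$. Let $k\ge2$ be the codimension of $S$ in $Z$. Near $p$ the slicing subspace is transverse to all strata. So $V^\circ$ is a manifold of dimension $k$ and $\dim(V\setminus V^\circ)\le k-2$. Since $\xi$ is nondegenerate, it is a submersion on $V^\circ$ near $p$.

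Near $p$ the pair $(Z,Z_{reg})$ is homeomorphic to $(V,V^\circ)\times S$. As $Z$ is irreducible at $p$, it follows that $V^\circ$ is dense in $V$, and that $p$ has a basis of open neighbourhoods $U$ in $V$ with $U\cap V^\circ$ connected. Removing a complex hypersurface does not disconnect a manifold, so $U\setminus\xi^{-1}(0)$ is connected. Every punctured tube contains such a set, which in turn contains a smaller punctured tube. By (M1) the punctured tubes are non-empty and connected. Hence the monodromy permutes the components of $\mathcal L$ transitively.

The set $V\cap\xi^{-1}(0)$ has dimension at least $k-1$ at $p$, so it contains points of $V^\circ$ arbitrarily close to $p$. Through such a point, $\xi$ has a continuous section over a small disc around $0$. This section selects a component of $\mathcal L$ fixed by the monodromy. So there is only one component.
\end{proof}

Let $h$ be a smooth real function on the ambient space of $Z$. Call $p\in Z$ a \emph{limit critical point} of $h$ if $dh_p$ vanishes on some limit tangent space of $Z$ at $p$. These points form a closed subset of $Z$.

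\begin{Lemma}\label{pass}
Suppose that $Z$ satisfies \textup{(N)}, that $Z\cap\{h\le b\}$ is compact for some $b>c$, and that there is no limit critical point on the level $h=c$. Let $x,y$ lie in the same component of $Z\cap\{h\le c\}$, with $h(x),h(y)<c$. Then they lie in the same component of $Z\cap\{h\le c'\}$ for some $c'<c$.
\end{Lemma}

\begin{proof}
Choose $\epsilon>0$ such that $c+3\epsilon<b$, such that $h(x),h(y)<c-3\epsilon$, and such that the compact set $E=Z\cap\{|h-c|\le3\epsilon\}$ contains no limit critical point. Then the norm of $d(h|_{Z_{reg}})$ has a positive lower bound on $E\cap Z_{reg}$.

By (M3) there is a function $g$, Morse on $Z\cap\{h\le b\}$, with $|g-h|<\epsilon$ and without critical points on $E\cap Z_{reg}$. After adding a small constant we may assume that $c-2\epsilon$ and $c+\epsilon$ are regular values of $g$. All critical points between these two levels lie in $E$, hence on singular strata. By Lemma \ref{link}, both members of each pair attached in (M3) are non-empty and connected. Therefore
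\[
Z\cap\{g\le c-2\epsilon\}\subset Z\cap\{g\le c+\epsilon\}
\]
induces a bijection on connected components. The larger set contains $Z\cap\{h\le c\}$. The smaller one contains $x$ and $y$ and lies in $\{h\le c-\epsilon\}$. Take $c'=c-\epsilon$.
\end{proof}

\subsection{The main estimate}
Say that a linear map to $\R^q$ is \emph{$\kappa$-surjective} on a subspace $T$ if the image of the unit ball of $T$ contains $B(0,\kappa)$. This is a closed condition on the map and the subspace.

\begin{Proposition}\label{estimate}
Let $Z$ be a closed complex analytic subset of an open set $W\subset\C^n$, and let $\pi\colon W\to\R^q$ be real analytic. Let $x\in Z$ with $\pi(x)=0$ and $B(x,R)\subset W$. Assume that $\pi$ is $L$-Lipschitz on $B(x,R)$, and that one of the following holds for some $\kappa>0$:
\begin{itemize}
\item[(a)] $Z$ satisfies \textup{(N)}, and $d\pi_z$ is $\kappa$-surjective on $T_zZ$ for all $z\in Z_{reg}\cap B(x,R)$;
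\item[(b)] $d\pi_z$ is $\kappa$-surjective on $T_zS$ for all strata $S$ and all $z\in S\cap B(x,R)$.
\end{itemize}
Put $C=\sqrt{e\,(1+L^2/\kappa^2)}$ and let $0<\delta<R/C$. If $y\in Z\cap\pi^{-1}(0)$ is joined to $x$ by a continuum in $Z\cap B(x,\delta)$, then it is joined to $x$ by a continuum in
\[
Z\cap\pi^{-1}(0)\cap B(x,C\delta).
\]
\end{Proposition}

\begin{proof}
We may assume $y\neq x$. For $\Lambda\ge\Lambda_0:=\kappa^{-2}$ put
\[
h_\Lambda(z)=\norm{z-x}^2+\Lambda\norm{\pi(z)}^2 .
\]
Let $\phi(\Lambda)$ be the least $c$ such that $x$ and $y$ lie in the same component of $Z\cap B(x,R)\cap\{h_\Lambda\le c\}$. The minimum exists because a decreasing intersection of continua is a continuum. We will show that $\phi$ stays bounded as $\Lambda\to\infty$.

The function $\phi$ is non-decreasing, and it is Lipschitz because $\pi$ is bounded on $B(x,R)$. It is definable, because the components of the members of a definable family form a definable family. Moreover
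\begin{equation}\label{start}
\norm{y-x}^2\le\phi(\Lambda_0)\le(1+L^2/\kappa^2)\,\delta^2 .
\end{equation}

{\bf Step 1.} (Critical points.) Let $I$ be the interval, possibly empty, on which $\norm{y-x}^2<\phi(\Lambda)<R^2$. For $\Lambda\in I$ there are a point $p\in Z$ with $h_\Lambda(p)=\phi(\Lambda)$ and a subspace $T$ such that
\begin{itemize}
\item $T$ contains the tangent space at $p$ of the stratum through $p$,
\item $d\pi_p$ is $\kappa$-surjective on $T$,
\item $d(h_\Lambda)_p$ vanishes on $T$.
\end{itemize}
Indeed, the sublevel sets of $h_\Lambda|_Z$ below $R^2$ are compact and lie in the interior of $B(x,R)$, and $h_\Lambda(x),h_\Lambda(y)<\phi(\Lambda)$. In case (a), Lemma \ref{pass} and the minimality of $\phi(\Lambda)$ give a limit critical point $p$ on this level. Take for $T$ a limit tangent space on which $d(h_\Lambda)_p$ vanishes; the first property is then Whitney's condition (a). In case (b), the critical points of $h_\Lambda$ on the strata form a closed set, so (M2) gives one on this level. Take for $T$ the tangent space of its stratum.

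For every $v\in T$ we have, with real scalar products,
\[
\langle p-x,v\rangle+\Lambda\langle\pi(p),d\pi_p(v)\rangle=0 .
\]
If $\pi(p)\ne0$, choose $v\in T$ with $\norm{v}\le1$ and $d\pi_p(v)=\kappa\pi(p)/\norm{\pi(p)}$. In all cases we obtain
\begin{equation}\label{small}
\kappa\Lambda\norm{\pi(p)}\le\norm{p-x}\le\sqrt{\phi(\Lambda)} .
\end{equation}

{\bf Step 2.} (A differential inequality.) Only finitely many strata meet $B(x,R)$, and the conditions of Step 1 are definable. So we may choose $p=p(\Lambda)$ definably. Outside a finite subset of $I$, the curve $p(\Lambda)$ is $C^1$ and stays locally in one stratum. Then $p'(\Lambda)\in T$, so $d(h_\Lambda)_p(p'(\Lambda))=0$. Differentiating $\phi(\Lambda)=h_\Lambda(p(\Lambda))$ and using \eqref{small} gives
\[
\phi'(\Lambda)=\norm{\pi(p(\Lambda))}^2\le\frac{\phi(\Lambda)}{\kappa^2\Lambda^2}.
\]
The inequality $\phi'\le\phi/(\kappa\Lambda)^2$ also holds in the interior of the interval where $\phi=\norm{y-x}^2$. Hence, as long as $\phi(\Lambda)<R^2$,
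\[
\log\frac{\phi(\Lambda)}{\phi(\Lambda_0)}\le\int_{\Lambda_0}^\infty\frac{dt}{\kappa^2t^2}=1 .
\]
By \eqref{start} this gives $\phi(\Lambda)\le C^2\delta^2<R^2$. Since $\phi$ is continuous, the bound holds for all $\Lambda\ge\Lambda_0$.

{\bf Step 3.} (The limit.) Let $\Gamma_\Lambda$ be the component of $Z\cap\{h_\Lambda\le C^2\delta^2\}$ that contains $x$. By Step 2 it contains $y$. These continua decrease as $\Lambda$ grows. Their intersection is a continuum that contains $x$ and $y$ and lies in $\pi^{-1}(0)\cap B(x,C\delta)$.
\end{proof}

\section{Lipschitz normality of pull-backs}\label{pullbacks}

\subsection{The inner metric of a pull-back}
We prove \eqref{formula} with parameters, which will be needed later.

\begin{Theorem}\label{main}
Let $X$ satisfy \textup{(N)}, and let $F\colon(\K^N,0)\to(\C^M,p)$ be analytic and non-characteristic for $X$. Put $Y=F^{-1}(X)$. Then
\[
d^Y_{in}(x,y)\asymp\norm{x-y}+d^X_{in}\big(F(x),F(y)\big)
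\]
for $x,y\in Y$ near $0$. In particular, if $(X,p)$ is LNE, then so is $(Y,0)$.

If $F=F_0$ belongs to an analytic family $F_s$, then the same holds for $Y_s=F_s^{-1}(X)$, with constants and a neighbourhood of $0$ that do not depend on the small parameter $s$.
\end{Theorem}

\begin{proof}
The lower bound for $d^{Y_s}_{in}$ holds because the maps $F_s$ are uniformly Lipschitz. For the upper bound we may assume that the source is $\C^N$ and that $F_s$ is real analytic. Indeed, if $\K=\R$, we replace $F_s(x)$ by $F_s(\operatorname{Re}x)$ and project the resulting paths to $\R^N$.

The set $Z=\C^N\times X$ satisfies (N). Put $\pi_s(x,w)=F_s(x)-w$. Then $Z\cap\pi_s^{-1}(0)$ is the graph of $F_s$ over $Y_s$. The limit tangent spaces of $Z$ at $(0,p)$ are the spaces $\C^N\times T$, where $T$ is a limit tangent space of $X$ at $p$. By hypothesis $d\pi_0$ is surjective on each of them. Since Grassmannians are compact, there are $\kappa,L,R>0$ such that, for all small $s$, the map $\pi_s$ is $L$-Lipschitz on $B((0,p),2R)$ and $d\pi_s$ is $\kappa$-surjective on the tangent spaces of $Z_{reg}$ in this ball.

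Let $x\ne y$ be points of $Y_s$, and put
\[
\delta=2\big(\norm{x-y}+d^X_{in}(F_s(x),F_s(y))\big).
\]
The points $\tilde x=(x,F_s(x))$ and $\tilde y=(y,F_s(y))$ are joined in $Z$ by a path of length at most $\delta$. By \eqref{radial}, if $x$, $y$ and $s$ are small enough, then $\tilde x\in B((0,p),R)$ and $\delta<R/C$, with $C$ as in Proposition \ref{estimate}. Case (a) of that proposition joins $\tilde x$ to $\tilde y$ by a continuum in the graph, inside $B(\tilde x,C\delta)$. Projecting to $\C^N$, we see that $x$ and $y$ lie in one component of $Y_s\cap B(x,C\delta)$.

The sets $Y_s\cap B(x,\rho)$, for small $s$, $x$ and $\rho$, form a definable family. Lemma \ref{length} now gives $d^{Y_s}_{in}(x,y)\le2KC\delta$.
\end{proof}

\subsection{Necessity of the hypothesis}

\begin{Theorem}\label{converse}
A complex analytic set $X$ satisfies \textup{(N)} if and only if \eqref{formula} holds for every holomorphic non-characteristic germ at every point of $X$. If $X$ does not satisfy \textup{(N)}, then one of these pull-backs is not LNE.
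\end{Theorem}

\begin{proof}
By Theorem \ref{main} we may assume that (N) fails. If $X$ is locally reducible somewhere, the points where this happens form a union of singular strata, by local topological triviality. In that case let $S$ be one of these strata, of maximal dimension. Otherwise let $S$ be a singular stratum of codimension one.

Take coordinates centred at a point of $S$ in which $S$ is linear. Let $u$ be a general linear form vanishing on $S$, and complete it to linear coordinates $(v,u)$. For $k\ge2$ put $F(v,t)=(v,t^k)$ and $Y=F^{-1}(X)$. Since $\im dF_0=\ker u$ and $u$ is nondegenerate, $F$ is non-characteristic.

We claim that for a suitable $k$ and all small $t\neq0$ there are points $(v_1,t)$ and $(v_2,t)$, with $\norm{v_j}=O(|t|^k)$, in different components of $Y\cap\{t\ne0\}$. Given the claim, their inner distance in $Y$ is at least $2|t|$. By \eqref{radial} the right hand side of \eqref{formula} is $O(|t|^k)$. So \eqref{formula} fails and $Y$ is not LNE.

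\emph{The reducible case.} Write $(X,0)=X_1\cup X_2$, where $X_1$ is one branch and $X_2$ is the union of the others. By the maximality of $S$ we have $X_1\cap X_2\subset S\subset\{u=0\}$ near $0$. Each branch has larger dimension than $S$, so the general form $u$ does not vanish identically on its tangent cone. Hence $X_j$ contains a curve germ on which $\norm{v}=O(|u|)$. Take $k=2$, and on each of the two curves a point with $u=t^2$.

\emph{The irreducible case.} Let $\sigma$ be a linear projection onto $S$. The form $u$ is non-zero on the tangent lines of the curve $X\cap\sigma^{-1}(0)$. So $\norm{v}=O(|u|)$ on this curve, and $(\sigma,u)\colon X\to S\times\C$ is finite at $0$. Its degree $k$ is at least $2$, since a finite bimeromorphic map onto a manifold is an isomorphism.

Every limit tangent space at $0$ contains $T_0S$ as a hyperplane and is not contained in $\ker u$. So $(\sigma,u)$ is a local isomorphism on $X\setminus S$ near $0$. Over the product of a ball in $S$ with a punctured disc it is therefore a connected covering of degree $k$. This covering becomes trivial after the substitution $u=t^k$. Take two different points over $\sigma=0$, $u=t^k$.
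\end{proof}

\begin{Example}
The source of $F$ may be real, but $X$ must be complex. The real cone $X=\{a^2+b^2=c^2\}\subset\R^3$ is LNE, and $F(t,b,c)=(t^2,b,c)$ is transverse to all its limit tangent planes. In $Y=\{t^4+b^2=c^2\}$, every path between the points $(t,0,\pm t^2)$ passes through the origin. So $Y$ is not LNE.
\end{Example}

\subsection{Hyperplane sections and branched covers}

\begin{Corollary}\label{slices}
Let $(X,0)$ be a normal germ and let $\ell$ be a linear form vanishing on no limit tangent space of $X$ at $0$.
\begin{enumerate}
\item Near $0$, the inner metric of $X\cap\ell^{-1}(t)$ is bilipschitz equivalent to the restriction of $d^X_{in}$, uniformly for all small $t$, including $t=0$.
\item If $(X,0)$ is LNE, then so is $\{(z,w)\in X\times\C^k : \ell(z)=g(w)\}$ at the origin, for every holomorphic germ $g\colon(\C^k,0)\to(\C,0)$. In particular the cyclic covers $\ell=w^d$ of $X$ are LNE.
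\end{enumerate}
\end{Corollary}

\begin{proof}
In linear coordinates $(v,\ell)$, apply Theorem \ref{main} to $F_t(v)=(v,t)$ and to $F(v,w)=(v,g(w))$.
\end{proof}

For general sections through the base point, no hypothesis on $X$ is needed.

\begin{Corollary}\label{bertini}
Let $(X,0)$ be any complex analytic germ and let $H$ be a general hyperplane through $0$. Then $d^{X\cap H}_{in}\asymp d^X_{in}$ on $X\cap H$ near $0$. In particular, general hyperplane sections of LNE germs are LNE.
\end{Corollary}

\begin{proof}
We may assume that $0$ is a singular point and that $\{0\}$ is a stratum. Write $H=\ker\ell$ with $\ell$ nondegenerate. For some $\kappa>0$, the form $\ell$ is $\kappa$-surjective on the tangent spaces of all other strata near $0$.

Let $x\neq y$ be in $X\cap H$ and put $\delta=2d^X_{in}(x,y)$. If $C\delta<\norm{x}/2$, apply case (b) of Proposition \ref{estimate} with $R=\norm{x}/2$, and then Lemma \ref{length}. Otherwise $\norm{x}+\norm{y}=O(\delta)$, and we join $x$ to $y$ through the origin, using \eqref{radial} for $X\cap H$.
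\end{proof}

\section{Applications to determinantal singularities}\label{determinantal}

Let $\M$ be the space of all complex $m\times n$ matrices, $m\le n$, or the space of symmetric or of skew-symmetric matrices of size $m=n$. Let $\overline{X}_r\subset\M$ be the set of matrices of rank at most $r$, where $r<m$, and $r$ is even in the skew-symmetric case. The variety $\overline{X}_r$ is normal \cite[Chapter 6]{We} and LNE \cite[Theorem 4.1]{KPR}. We identify $\M$ with its dual through the pairing $\operatorname{trace}(P^tA)$.

\subsection{A condition on the linear part}

\begin{Theorem}\label{linearpart}
Let $F\colon(\C^N,0)\to(\M,0)$ be holomorphic. Suppose that no non-zero matrix $P\in\M$ of rank at most $m-r$ annihilates $\im dF_0$. Then $F^{-1}(\overline{X}_r)$ is LNE at $0$.
\end{Theorem}

\begin{proof}
At a matrix $A$ of rank $r$, the tangent space of $\overline{X}_r$ is
\[
\{B\in\M : u^tBv=0\text{ for all }u\in\ker A^t,\ v\in\ker A\}.
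\]
The matrices annihilating it have image in $\ker A^t$, hence rank at most $m-r$. Matrices of rank $r$ are dense in $\overline{X}_r$, so the same rank bound holds for the annihilator of every limit tangent space $T$. By hypothesis no non-zero matrix annihilates both $T$ and $\im dF_0$. Thus $F$ is non-characteristic, and Theorem \ref{main} applies.
\end{proof}

For general matrices the hypothesis says that the linear part of $F$ is $(m-r)$-generic in the sense of Eisenbud \cite{Ei}. For maximal minors it can hold with only $m+n-1$ variables, as it does for the Hankel matrix $(x_{i+j-1})$. Transversality to the rank stratification at the origin needs $mn$ variables.

\begin{Corollary}\label{theta}
Let $\Gamma$ be any smooth complex projective curve of genus $g$, and let $1\le d\le g-1$. Then
\[
W_d=\{L\in\operatorname{Pic}^d(\Gamma) : h^0(L)>0\}
\]
is LNE in $\operatorname{Pic}^d(\Gamma)$, for any Riemannian metric on this torus. In particular the theta divisor of every Jacobian is LNE.
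\end{Corollary}

\begin{proof}
Let $L\in W_d$, and put $m=h^0(L)$ and $n=h^1(L)=m+g-1-d$. Near $L$ we have $W_d=F^{-1}(\overline{X}_{m-1})$ for a holomorphic $m\times n$ matrix $F$ vanishing at $L$, and the transpose of $dF_L$ is the multiplication map
\[
H^0(L)\otimes H^0(K_\Gamma\otimes L^{-1})\to H^0(K_\Gamma);
\]
see \cite{Ke} or \cite[Chapters IV and VI]{ACGH}. A product of two non-zero sections is non-zero, so the kernel contains no tensor of rank one. By Theorem \ref{linearpart}, $W_d$ is LNE at each of its points. It is compact and connected, hence LNE.
\end{proof}

\begin{Corollary}\label{symmetroid}
Let $F$ be a germ of a holomorphic symmetric $n\times n$ matrix with $F(0)=0$. If the quadrics in $\im dF_0$ have no common zero in $\mathbb P^{n-1}$, then $\{\det F=0\}$ is LNE at $0$.
\end{Corollary}

\begin{proof}
A symmetric matrix of rank one is $vv^t$ for some $v\ne0$. It annihilates $\im dF_0$ exactly when $v$ is a common zero of these quadrics.
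\end{proof}

For instance, $\{\det(\operatorname{diag}(x_1,\dots,x_n)+G(z))=0\}$ is LNE for every symmetric matrix $G$ of holomorphic germs in further variables $z$, with $G(0)=0$.

\subsection{A condition on the initial form}
We now allow entries of higher order. Let $a_i,b_j$ be real numbers such that all $a_i+b_j$ are integers, with $a_i=b_i$ in the symmetric and skew-symmetric cases. Suppose that the entry $F_{ij}$ of a holomorphic germ $F\colon(\C^N,0)\to(\M,0)$ has order at least $a_i+b_j$. Let $F^0$ be the matrix of the homogeneous parts of degree $a_i+b_j$.

\begin{Theorem}\label{initial}
If $F^0$ is non-characteristic for $\overline{X}_r$ at every non-zero point of $(F^0)^{-1}(\overline{X}_r)$, then $Y=F^{-1}(\overline{X}_r)$ is LNE at $0$.
\end{Theorem}

\begin{proof}
The matrices $G_s(x)=\big(s^{-a_i-b_j}F_{ij}(sx)\big)$ form an analytic family on the ball of radius $2$, with $G_0=F^0$. Scaling rows and columns preserves rank, so $G_s^{-1}(\overline{X}_r)=s^{-1}Y$ on this ball for small $s>0$.

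Let $E$ be the intersection of $G_0^{-1}(\overline{X}_r)$ with the unit sphere. For small $s$, the points of $s^{-1}Y$ on the unit sphere lie in any given neighbourhood of $E$. Apply Theorem \ref{main} to the family $G_s$ at each point of the compact set $E$. We get $\epsilon,C>0$ such that, for small $s>0$,
\[
d^{s^{-1}Y}_{in}(x',y')\le C\norm{x'-y'}
\]
whenever $x',y'\in s^{-1}Y$, $\norm{x'}=1$ and $\norm{x'-y'}\le\epsilon$.

Now let $x\neq y$ be points of $Y$ near $0$. If $\norm{x-y}\le\epsilon\norm{x}$, take $s=\norm{x}$ to get $d^Y_{in}(x,y)\le C\norm{x-y}$. Otherwise \eqref{radial} gives
\[
d^Y_{in}(x,y)\le K(\norm{x}+\norm{y})\le K(1+2/\epsilon)\norm{x-y}.\qedhere
\]
\end{proof}

Recall that $F$ defines an \emph{essentially isolated determinantal singularity} (EIDS) if it is transverse to the rank strata of $\overline{X}_r$ on a punctured neighbourhood of $0$. Such a map is non-characteristic there, so we obtain the following.

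\begin{Corollary}\label{eids}
If $F^0$ defines an EIDS, then $F^{-1}(\overline{X}_r)$ is LNE at $0$.
\end{Corollary}

The case where $F=F^0$ is linear is \cite[Theorem 6.1]{KPR}. When all $a_i+b_j$ are positive, the transversality theorem shows that a general $F^0$ defines an EIDS.

For non-linear $F$ with $N\ge mn$, it is suggested in \cite[Section 6]{KPR} to assume that $F$ defines an EIDS and that $F^{-1}(0)$ is LNE. The last example shows that this is not enough. So the hypothesis on $F^0$ in Corollary \ref{eids} cannot be moved to $F$.

\begin{Example}
Let $N\ge4$, let $q_1,q_2,q_3$ be general quadratic forms in $y\in\C^{N-1}$, and put
\[
F(x,y)=\begin{pmatrix}x+q_1(y)&q_2(y)\\ q_3(y)&x-q_1(y)\end{pmatrix}.
\]
Then $Y=F^{-1}(\overline{X}_1)=\{x^2=Q(y)\}$, where $Q=q_1^2+q_2q_3$. Away from $y=0$, the map $(q_1,q_2,q_3)$ is transverse to the vertex and to the smooth part of the cone $\{a^2+bc=0\}$. Hence $F$ is a submersion along $F^{-1}(0)\setminus\{0\}$, and $\det F$ has no critical point on $Y\setminus F^{-1}(0)$. So $F$ defines an EIDS. The set $F^{-1}(0)$ is a point or a cone with an isolated singularity, so it is LNE.

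Choose $y_0$ with $Q(y_0)=1$. There is $\epsilon>0$ such that, over each ball $B(ty_0,\epsilon t)$ with $t>0$, the set $Y$ consists of two disjoint sheets. The points $(\pm t^2,ty_0)$ lie on different sheets. Their outer distance is $2t^2$, and their inner distance is at least $2\epsilon t$. Thus $Y$ is not LNE.
\end{Example}

\end{document}
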